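\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{review}[theorem]{Review}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\base}{\mathsf{ZF+AD+DC}}
\newcommand{\eps}{\varepsilon}

\title{Splitting the club filter under determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

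\begin{document}
\maketitle

\begin{abstract}
Steel proved from $\AD+V=L(\bR)$ that the $\omega$-club filter on every uncountable regular $\kappa<\Theta$ is an ultrafilter. We show that this fails for the $\lambda$-club filter whenever $\lambda<\Theta$ is regular and not a Suslin cardinal: there are regular $\kappa<\Theta$ with more than any prescribed finite number of normal measures concentrating on cofinality $\lambda$. For $\lambda=\omega_2$, every finite number $n\geq 2$ occurs exactly. We also obtain a nonreflecting stationary set above the projective ordinals.
\end{abstract}

Models of the Axiom of Determinacy ($\AD$) have remarkably few stationary sets. In $\mathsf{ZFC}$, any stationary set can be split into many stationary pieces. Under $\AD$, Solovay showed that the club filter on $\omega_1$ is an ultrafilter, and Martin and Paris showed that a stationary subset of $\omega_2$ can be split only by separating the points of cofinality $\omega$ from those of cofinality $\omega_1$ (see \cite{Kleinberg}). Separating cofinalities is always possible. This paper is concerned with whether a single cofinality can ever be split.

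We write $\cof(\lambda)$ for the class of ordinals of cofinality $\lambda$, $\DC$ for dependent choice, and $\Theta$ for the supremum of the lengths of the prewellorderings of $\bR$.

\begin{definition}
Let $\lambda<\kappa$ be infinite regular cardinals. The $\lambda$-club filter on $\kappa$ is generated by the sets $C\cap\cof(\lambda)$ with $C$ club in $\kappa$. A stationary set $S\subseteq\kappa$ is an atom if the club filter restricted to $S$ is an ultrafilter.
\end{definition}

Kleinberg \cite{Kleinberg} showed that the partition relation $\kappa\to(\kappa)^{\lambda+\lambda}$ makes the $\lambda$-club filter a normal measure. So $\kappa\cap\cof(\lambda)$ is an atom for every regular $\lambda<\kappa$ when $\kappa$ has the strong partition property $\kappa\to(\kappa)^\kappa$. By work of Martin and Jackson, this covers the odd projective ordinals $\bd^1_{2k+1}$ (see \cite{Jackson}). In fact, all the atoms of such a cardinal are known. Say that $S$ \emph{reflects} at an ordinal $\beta$ of uncountable cofinality if $S\cap\beta$ is stationary in $\beta$, and that $S$ is \emph{thin} if it reflects at none of its own elements.

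\begin{theorem}[Kechris--Kleinberg--Moschovakis--Woodin \cite{KKMW}]\label{kkmw}
Assume $\base$. Cardinals with the strong partition property are cofinal in $\Theta$, and every thin stationary subset of such a cardinal is an atom.
\end{theorem}

Steel showed that the atoms of such a cardinal are wellordered by reflection; see the introduction of \cite{Goldberg} for an account of these results. For arbitrary regular cardinals, the principal result comes from Steel's analysis of $\mathrm{HOD}^{L(\bR)}$ (see \cite{Steel95} and \cite[Section 8]{Outline}).

\begin{theorem}[Steel]\label{steel}
Assume $\mathsf{ZF}+\AD+V=L(\bR)$. If $\kappa<\Theta$ is an uncountable regular cardinal, then the $\omega$-club filter on $\kappa$ is a normal measure.
\end{theorem}

Theorem \ref{kkmw} treats all cofinalities at special cardinals, and Theorem \ref{steel} treats one cofinality at all regular cardinals. They leave the following question.

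\begin{question}\label{question}
Assume $\mathsf{ZF}+\AD+V=L(\bR)$, and let $\lambda<\kappa<\Theta$ be regular. Must the $\lambda$-club filter on $\kappa$ be an ultrafilter?
\end{question}

The same issue arises in the theories modeled on determinacy. In $L(V_{\gamma+1})$ under $\mathsf{I0}$, the corresponding statement about $\gamma^+$ is Woodin's Ultrafilter Axiom (see \cite{Dimonte}). From a Reinhardt cardinal, Goldberg \cite{Goldberg} bounded the number of atoms in a thin subset of any sufficiently large regular cardinal, and observed that forcing prevents one from improving the bound to one. Recently, Goldberg and Sargsyan \cite{GS} obtained a version of Theorem \ref{steel} for Nairian models, again at cofinality $\omega$. We know of no earlier answer to Question \ref{question}.

We show that the answer is negative, and that counterexamples exist for every regular $\lambda$ that is not a Suslin cardinal.

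\begin{theorem}\label{main}
Assume $\base$. Let $\lambda<\Theta$ be an uncountable regular cardinal that is not a Suslin cardinal. Suppose that $V=L(\bR)$, or that there is a Suslin cardinal above $\lambda$. Then for every $n<\omega$ there are cofinally many regular $\kappa<\Theta$ that carry at least $n$ normal measures concentrating on $\cof(\lambda)$.
\end{theorem}

All of these measures extend the $\lambda$-club filter, which is therefore not an ultrafilter once $n\geq2$. The theorem applies to every even projective ordinal and, in $L(\bR)$, to every regular cardinal strictly between $\bd^2_1$ and $\Theta$. The least cardinal to which it applies is $\omega_2$, and there we can count the measures.

\begin{theorem}\label{exact}
Assume $\base$, and let $2\leq n<\omega$. There are cofinally many regular $\kappa<\Theta$ such that
\begin{enumerate}
\item exactly $n$ normal measures on $\kappa$ concentrate on $\cof(\omega_2)$, and their intersection is the $\omega_2$-club filter;
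\item $\kappa\to(\kappa)^\alpha$ holds for all $\alpha<\omega_2$ and fails for $\alpha=\omega_2$.
\end{enumerate}
\end{theorem}

The set $\kappa\cap\cof(\omega_2)$ is thin. Hence neither the description of the atoms in Theorem \ref{kkmw} nor their linear ordering extends to all regular cardinals.

\begin{corollary}
Assume $\base$, and let $2\leq n<\omega$. Some regular $\kappa<\Theta$ has a thin stationary subset that is the union of $n$ disjoint atoms, none of which reflects at any point of another.
\end{corollary}

Our last theorem locates a small example. Let $\sigma$ be the supremum of the lengths of the prewellorderings of $\bR$ that belong to $L_{\omega_1}(\bR)$. Recall that the supremum of the projective ordinals is $\aleph_{\epsilon_0}$ \cite{Jackson88}.

\begin{theorem}\label{first}
Assume $\base$.
\begin{enumerate}
\item The cardinal $\sigma^+$ is regular and satisfies both clauses of Theorem \ref{exact} with $n=2$.
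\item There are a regular $\kappa$ with $\aleph_{\epsilon_0}<\kappa\leq\sigma^+$ and a stationary subset of $\kappa\cap\cof(\omega_2)$ that reflects nowhere below $\kappa$.
\item If $\sigma=\aleph_{\omega_1}$, then clause 2 holds with $\kappa=\aleph_{\omega_1+1}$, and the $\lambda$-club filter on $\aleph_{\omega_1+1}$ is a normal measure for every infinite regular $\lambda<\aleph_{\omega_1}$ other than $\omega_2$.
\end{enumerate}
\end{theorem}

The equality $\sigma=\aleph_{\omega_1}$ comes from Jackson's announced extension of his analysis beyond the projective hierarchy (see \cite{Jackson89,Jackson}). As we know of no complete published proof, we keep it as a hypothesis in clause 3. It is used nowhere else. Clause 2 contrasts with Jackson's theorem \cite{WeakSquare} that in $L(\bR)$ the projective ordinals are $\bd^2_1$-supercompact. In $\mathsf{ZFC}$, that much supercompactness would make the set reflect.

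Our cardinals are ultraproducts $\kappa=\prod_s\kappa_s/Z$ of sequences with a polarized partition property. Such sequences were studied by Kechris and in \cite{AHJ,AJL}. The methods by which we obtain them, and deduce that $\kappa$ is regular and measurable, are those of Martin and Kleinberg. We also use the category method of Kechris and Woodin \cite{KW} and a boundedness theorem of Steel. The new point is that the atoms of $\kappa$ correspond to cofinalities \emph{as computed in the ultrapower by $Z$}, and that we can choose $Z$ so that many of these collapse to the same cofinality in $V$.

We do not settle the case of Suslin cofinalities. By Lemma \ref{closure} below, the present method cannot split $\cof(\omega_1)$.

\begin{question}
Assume $\mathsf{ZF}+\AD+V=L(\bR)$, and let $\lambda$ be an uncountable regular Suslin cardinal. Is the $\lambda$-club filter an ultrafilter on every regular $\kappa\in(\lambda,\Theta)$?
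\end{question}

\section{Conventions and Background}\label{background}

We work in $\base$. This section lists the results that we quote and proves a few routine lemmas. A reader who knows \cite{Jackson} needs only Review \ref{ultra} and Lemma \ref{cover} before moving on. Pointclasses are boldface, and $\bR=\omega^\omega$.

\begin{review}\label{ultra}\textbf{Ultrapowers and internal sets:}\end{review}
\begin{enumerate}
\item A \emph{measure} is a countably complete ultrafilter $Z$ on a wellorderable set $I$. By $\DC$, the ultrapower of the ordinals by $Z$ is wellfounded. We write $[f]_Z$, $[f]$ or $[f(s)]$ for the ordinal represented by $f$, and $j_Z$ or $j$ for the ultrapower map. Every ordinal is represented by some function. The map $j$ is continuous at ordinals of cofinality greater than $|I|$.
\item Given a sequence $(A_s:s\in I)$ of sets of ordinals, put
\[ [A_s]=\{[f]: f(s)\in A_s\text{ for almost every }s\}.\]
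Sets of this form are \emph{internal}. Taking least witnesses in each coordinate shows that $\otp[A_s]=[\otp A_s]$, that $[A_s]\subseteq[B_s]$ if and only if $A_s\subseteq B_s$ almost everywhere, and that $[f]$ is a limit point of $[A_s]$ if and only if $f(s)$ is a limit point of $A_s$ almost everywhere. Initial segments of internal sets are internal.
\item For a limit ordinal $\eta$, let $\cf_Z(\eta)$ be the least order type of an internal cofinal subset of $\eta$. A limit ordinal $\rho$ is \emph{$Z$-regular} if $\cf_Z(\rho)=\rho$.
\end{enumerate}

\begin{lemma}\label{basic}
Let $\eta$ be a limit ordinal.
\begin{enumerate}
\item $\cf(\cf_Z(\eta))=\cf(\eta)$.
\item If $A$ is an internal cofinal subset of $\eta$, then $\cf_Z(\eta)=\cf_Z(\otp A)$. In particular, $\cf_Z(\eta)$ is $Z$-regular.
\item If $\theta$ is an infinite regular cardinal, then $\theta$ and $j(\theta)$ are $Z$-regular.
\end{enumerate}
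\end{lemma}
\begin{proof}
Clause 1 is clear. For clause 2, the enumeration of $A$ carries internal cofinal subsets of $\otp A$ to internal cofinal subsets of $\eta$. Conversely, if $B$ is internal and cofinal in $\eta$, then $\{\otp(A\cap\beta):\beta\in B\}$ is internal, is cofinal in $\otp A$, and has order type at most $\otp B$. In clause 3 the claim about $\theta$ is trivial. If $[A_s]$ is a cofinal subset of $j(\theta)$, then almost every $A_s$ is a cofinal subset of $\theta$, and so has order type $\theta$.
\end{proof}

\begin{review}\label{classes}\textbf{Pointclasses and small cardinals:}\end{review}
Proofs of the following can be found in \cite{Moschovakis}, \cite{Kechris} and \cite{Jackson}.
\begin{enumerate}
\item (Coding Lemma) Let $\Sigma$ be a nonselfdual pointclass closed under $\exists^\bR$ and finite intersections. Let $\pi$ map a set of reals onto an ordinal $\beta$, with the relation $\pi(u)<\pi(v)$ in $\Sigma$. If $(X_\xi:\xi<\beta)$ are nonempty sets of reals, then there is a set $N\subseteq\{(u,x):x\in X_{\pi(u)}\}$ in $\Sigma$ such that every $\xi<\beta$ equals $\pi(u)$ for some $(u,x)\in N$. It follows that $\bR$ maps onto $\mathcal P(\beta)$ for each $\beta<\Theta$. So $j_Z(\beta)<\Theta$ whenever $\beta,|I|<\Theta$.
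\item A pointclass $\Gamma$ is \emph{$\Pi^1_1$-like} if it is nonselfdual, is closed under $\forall^\bR$ and under countable unions and intersections, and has the prewellordering property. Write $\check\Gamma$ for its dual, $\Delta=\Gamma\cap\check\Gamma$, and $\delta(\Gamma)$ for the supremum of the lengths of the prewellorderings in $\Delta$. For such $\Gamma$, the ordinal $\delta(\Gamma)$ is an uncountable regular cardinal. A regular $\Gamma$-norm on a $\Gamma$-complete set $P$ maps onto $\delta(\Gamma)$ and is bounded on every $\check\Gamma$ subset of $P$. By a theorem of Martin, $\Delta$ is closed under unions and intersections of length less than $\delta(\Gamma)$.
\item (Kunen--Martin) A $\theta$-Suslin wellfounded relation has rank less than $\theta^+$.
\item (Steel; see \cite{Steel81} and \cite[Theorem 2.28]{Jackson}) For each limit ordinal $\alpha<\Theta$ there is a map $\psi$ from a set of reals $A$ onto $\alpha$ that is bounded below $\alpha$ on every $\theta$-Suslin subset of $A$, for all $\theta<\cf(\alpha)$.
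\item (Kunen) Every countably complete filter on an ordinal below $\Theta$ extends to a measure.
\item The club filter $\mu$ on $\omega_1$ is a normal measure. Every real has a sharp, and every subset of $\omega_1$ is constructible from a real. In the ultrapower by the product measure $\mu^m$ on increasing $m$-tuples, the coordinate functions represent $\omega_1,\dots,\omega_m$, and $j(\omega_1)=\omega_{m+1}$. For $2\leq i<\omega$ we have $\cf(\omega_i)=\omega_2$. Also $\bd^1_3=\aleph_{\omega+1}$, and every $\bS^1_{2k+1}$ set is $\theta$-Suslin for some $\theta<\bd^1_{2k+1}$.
\end{enumerate}
We let $\WO$ be the set of wellorderings of $\omega$, write $|v|$ for the order type of $v\in\WO$, and let $(N_y:y\in\bR)$ list the sections of a universal $\bS^1_2$ set for subsets of $\bR^2$.

\begin{review}\label{suslin}\textbf{Suslin cardinals and $L(\bR)$:}\end{review}
\begin{enumerate}
\item Let $S(\theta)$ be the class of $\theta$-Suslin sets. We call $\theta$ a \emph{Suslin cardinal} if $S(\theta)\neq\bigcup_{\gamma<\theta}S(\gamma)$. In that case $S(\theta)$ is nonselfdual. The Suslin cardinals are closed below their supremum. See \cite[Section 3]{Jackson}.
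\item (Martin; see \cite{MW}) If there is a Suslin cardinal above $\theta$, then every tree $T$ on $\omega\times\theta$ is weakly homogeneous. The Martin--Solovay construction then gives countably many measures $Z_i$ on $\theta^{<\omega}$ such that $\bR\setminus p[T]$ is $\sup_i j_{Z_i}(\theta^+)$-Suslin.
\item (See \cite{MS,Steel83}.) Suppose $V=L(\bR)$, and let $\delta=\bd^2_1$. Then $\delta$ is a Suslin cardinal, $L_\delta(\bR)$ is a $\Sigma_1$-elementary substructure of $L(\bR)$ for parameters in $\bR\cup\{\bR\}$, and every prewellordering in $L_\delta(\bR)$ has length less than $\delta$.
\item (See \cite{Steel83}.) For a countable limit ordinal $\nu$, let $\Lambda_\nu=\mathcal P(\bR)\cap J_\nu(\bR)$, and let $\sigma_\nu$ be the supremum of the lengths of the prewellorderings in $\Lambda_\nu$. Thus $\sigma=\sup_\nu\sigma_\nu$. The class $\Lambda_\nu$ is closed under Boolean operations and real quantifiers, and its members are $\sigma_\nu$-Suslin. The class $\Sigma_\nu$ of countable unions of members of $\Lambda_\nu$ consists of the sets that are $\Sigma_1$ over $J_\nu(\bR)$ in real parameters.

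Put $\Gamma_\nu=\forall^\bR\Sigma_\nu$. This class is $\Pi^1_1$-like, $\Lambda_\nu\subseteq\Delta_\nu$, $\Gamma_\nu\subseteq\Lambda_{\nu+\omega}$, and $\check\Gamma_\nu\subseteq S(\sigma_\nu)$. Order the true $\Sigma_1$ statements by the first level at which they hold, and apply the first periodicity theorem. This gives, uniformly in $\nu$, a universal $\Gamma_\nu$ set $P_\nu$ with a regular $\Gamma_\nu$-norm $\varphi_\nu$.
\end{enumerate}

\begin{review}\label{category}\textbf{Generic choices:}\end{review}
Under $\AD$, every set has the Baire property, a wellordered union of meager sets is meager, and a relation with comeager domain can be uniformized by a continuous function on a comeager $G_\delta$ set. These facts provide a substitute for $\omega_1$ many choices. The method is due to Kechris and Woodin \cite{KW}; see also \cite{Chan}. For $s<\omega_1$, let $W_s$ be the set of surjections from $\omega$ onto $\omega+s$. It is a comeager $G_\delta$ subset of $(\omega+s)^\omega$.

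\begin{lemma}\label{choice}
If $(X_s:s<\omega_1)$ are nonempty sets of reals, then there is a sequence of functions $z_s:W_s\to X_s$.
\end{lemma}
\begin{proof}
The Coding Lemma gives a $\bS^1_2$ set $N\subseteq\WO\times\bR$ such that $x\in X_s$ whenever $N(v,x)$ and $|v|=\omega+s$, and such that every $s$ occurs. After closing $N$ under isomorphism in the first coordinate, its domain is $\WO$. Uniformize it by Kond\^o's theorem. Each $w\in W_s$ canonically determines some $v\in\WO$ with $|v|=\omega+s$. Let $z_s(w)$ be the value of the uniformizing function at $v$.
\end{proof}

\begin{lemma}\label{cover}
Let $\beta<\Theta$, and let $(\mathcal F_s:s<\omega_1)$ be nonempty sets of partial functions from $\beta$ to $\beta$. There is a family of partial functions $c_{s,p}$, for $s<\omega_1$ and $p\in(\omega+s)^{<\omega}$, such that for each $s$,
\begin{enumerate}
\item every value $c_{s,p}(\xi)$ equals $g(\xi)$ for some $g\in\mathcal F_s$, and
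\item some $g\in\mathcal F_s$ is contained in $\bigcup_p c_{s,p}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functions in question are coded by reals, so Lemma \ref{choice} selects $g_{s,w}\in\mathcal F_s$ for $w\in W_s$. Set $c_{s,p}(\xi)=\gamma$ if $g_{s,w}(\xi)=\gamma$ for comeager many $w$ extending $p$. Clause 1 is immediate. By the Baire property, for fixed $s,\xi,\gamma$ there are only meager many $w$ such that $g_{s,w}(\xi)=\gamma$ but no $p\subseteq w$ has $c_{s,p}(\xi)=\gamma$. The union of these sets over all $\xi$ and $\gamma$ is meager. For any $w\in W_s$ outside it, $g_{s,w}$ witnesses clause 2.
\end{proof}

\begin{corollary}\label{inject}
If $f(\nu)<\sigma_\nu^+$ for all countable limit $\nu$, then there is a sequence of injections $i_\nu:f(\nu)\to\sigma_\nu$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{cover} to the sets of partial surjections from $\sigma_\nu$ onto $f(\nu)$. We obtain a sequence of partial surjections from $\sigma_\nu\times(\omega+\nu)^{<\omega}$ onto $f(\nu)$. These products are canonically in bijection with $\sigma_\nu$, so we may take least preimages.
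\end{proof}

\section{Polarized partitions}\label{polarized}

The results of this section are applications of Martin's method for proving partition relations. Closely related ones appear in \cite{AHJ,AJL}. We include proofs of the forms that we use.

\begin{definition}
Let $\eps$ be an uncountable cardinal, and let $(\kappa_s:s\in I)$ be regular cardinals greater than $\eps$. We write $(\kappa_s)\to(\kappa_s)^\eps$ if the following holds. For every set $X$ of sequences $(h_s:s\in I)$ of functions $h_s:\eps\to\kappa_s$, there is a sequence of unbounded sets $H_s\subseteq\kappa_s$ such that the sequences of strictly increasing functions $h_s:\eps\to H_s$ either all belong to $X$ or all lie outside $X$.
\end{definition}

\begin{lemma}\label{martin}
Let $I$ be a set of ordinals and $\eps$ an uncountable cardinal. Let $(\Gamma_s:s\in I)$ be $\Pi^1_1$-like pointclasses, and put $\kappa_s=\delta(\Gamma_s)$. Suppose that $\eps<\kappa_s$, that $\sup_{t<s}\kappa_t<\kappa_s$, and that $\Gamma_t\subseteq\Delta_s$ for $t<s$. Suppose also that there are sets $R_{d,\gamma}\in\Delta_s$, for $d=(s,\xi)\in I\times\eps$ and $\gamma<\kappa_s$, with the following properties.
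\begin{enumerate}
\item[(a)] For fixed $d$, the sets $R_{d,\gamma}$ are pairwise disjoint.
\item[(b)] If $F(s,\xi)<\kappa_s$ for all $(s,\xi)\in I\times\eps$, then $\bigcap_d R_{d,F(d)}\neq\emptyset$.
\item[(c)] For $d=(s,\xi)$, each $\check\Gamma_s$ subset of $R_d=\bigcup_\gamma R_{d,\gamma}$ meets $R_{d,\gamma}$ for only boundedly many $\gamma<\kappa_s$.
\end{enumerate}
Then $(\kappa_s)\to(\kappa_s)^\eps$.
\end{lemma}
\begin{proof}
Order $I\times\eps$ lexicographically, and write $F_x(d)=\gamma$ when $x\in R_{d,\gamma}$. Given $X$, consider the game in which I plays a real $x$ and II plays a real $y$. If there is a least $d$ such that $x\notin R_d$ or $y\notin R_d$, then I wins just in case $x\in R_d$. Otherwise put
\[ h_s(\xi)=\sup_{m<\omega}\max\{F_x(s,\omega\cdot\xi+m),F_y(s,\omega\cdot\xi+m)\},\]
and let II win just in case $(h_s)\in X$.

Let $\tau$ be a winning strategy for one of the players, viewed as a continuous function of the opponent's real. For $d=(s,\xi)$ and $\gamma<\kappa_s$, let
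\[ Q_{d,\gamma}=\{x: F_x(d')\text{ is defined and is at most }\gamma\text{ for all }d'\leq d\}.\]
By Martin's closure theorem, $Q_{d,\gamma}\in\Delta_s$, and so $\tau[Q_{d,\gamma}]\in\check\Gamma_s$. Since $\tau$ wins, $\tau[Q_{d,\gamma}]\subseteq R_d$. By (c) and the regularity of $\kappa_s$, there is a least $b_s(\gamma)<\kappa_s$ such that $F_{\tau(x)}(s,\xi)<b_s(\gamma)$ for all $\xi<\eps$ and $x\in Q_{(s,\xi),\gamma}$. Let $c_s$ enumerate the club of ordinals in $(\sup_{t<s}\kappa_t,\kappa_s)$ that are closed under $b_s$, and put
\[H_s=\{c_s(\omega\cdot\zeta+\omega):\zeta<\kappa_s\}.\]

Suppose that each $h_s:\eps\to H_s$ is strictly increasing. When $h_s(\xi)=c_s(\omega\cdot\zeta+\omega)$, put $F(s,\omega\cdot\xi+m)=c_s(\omega\cdot\zeta+m+1)$. By (b), there is $x$ with $F_x=F$. Then $x\in Q_{d,F(d)}$ for every $d$. Hence $F_{\tau(x)}$ is total, and
\[F_{\tau(x)}(s,\xi)<b_s(F(s,\xi))<F(s,\xi+1).\]
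So the run of $\tau$ against $x$ produces exactly $(h_s)$. Thus $(h_s)\in X$ if $\tau$ is a strategy for II, and $(h_s)\notin X$ if it is a strategy for I.
\end{proof}

\begin{proposition}\label{high}
Let $0<\delta<\Theta$, and let $\eps<\Theta$ be an uncountable cardinal. There is a sequence $(\kappa_s:s<\delta)$, bounded below $\Theta$, such that $(\kappa_s)\to(\kappa_s)^\eps$.
\end{proposition}
\begin{proof}
Fix a surjection $\pi:\bR\to\delta\times\eps$, and let $\leq^*$ be the prewellordering induced by the lexicographic order. We define $\Gamma_s$, $P_s$ and $\varphi_s$ by recursion on $s\leq\delta$.\footnote{In this proof these symbols do not refer to the objects of Review \ref{suslin}.} Let $B_s$ be the set of $(u,x,y)$ such that, for some $t<s$, we have $\pi(u)=(t,0)$, $x,y\in P_t$ and $\varphi_t(x)\leq\varphi_t(y)$. Let $\Gamma_s$ be the class of sets that are inductive in $\leq^*$, $B_s$ and their complements. This class is $\Pi^1_1$-like and is closed under both real quantifiers. It has a canonical universal set $P_s$, with a regular norm $\varphi_s$ given by the stages of the induction (see \cite[Section 7C]{Moschovakis}). Put $\kappa_s=\delta(\Gamma_s)$. Since $\leq^*$ and $B_s$ are in $\Delta_s$, we have $\eps<\kappa_s$, $\sup_{t<s}\kappa_t<\kappa_s$, and $\Gamma_t\subseteq\Delta_s$ for $t<s$. The sequence is bounded by $\kappa_\delta<\Theta$.

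Let $U\subseteq\bR^3$ be universal for the subsets of $\bR^2$ that are $\bS^1_1$ in $\leq^*$ and its complement. Then $U\in\Delta_0$. For $d=(s,\xi)\in\delta\times\eps$ put
\[U_{x,d}=\{v:\exists u\,(\pi(u)=d\wedge U(x,u,v))\}.\]
Let $x\in R_{d,\gamma}$ if $U_{x,d}$ is a nonempty subset of $\{v\in P_s:\varphi_s(v)=\gamma\}$. As $\Delta_s$ is closed under real quantifiers, $R_{d,\gamma}\in\Delta_s$. Condition (a) of Lemma \ref{martin} is clear, and (b) is the Coding Lemma. If $X\subseteq R_d$ is in $\check\Gamma_s$, then $\bigcup_{x\in X}U_{x,d}$ is a $\check\Gamma_s$ subset of $P_s$, so $\varphi_s$ is bounded on it. This gives (c).
\end{proof}

We now return to the pointclasses of clause 4 of Review \ref{suslin}.

\begin{proposition}\label{low}
Let $\eps<\sigma$ be an uncountable cardinal. Let $I$ be the set of countable limits of limit ordinals $\nu$ such that $\eps<\sigma_\nu$. Then the cardinals $(\sigma_\nu^+:\nu\in I)$ are regular, and $(\sigma_\nu^+)\to(\sigma_\nu^+)^\eps$.
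\end{proposition}
\begin{proof}
For countable limit $\zeta$ put $\kappa_\zeta=\delta(\Gamma_\zeta)$, so that $\sigma_\zeta\leq\kappa_\zeta<\sigma_{\zeta+\omega}$. For $\nu\in I$, it follows that $\sigma_\nu=\sup_{\zeta<\nu}\kappa_\zeta$ is a cardinal of cofinality $\omega$. Since $\kappa_\nu$ is regular, the Kunen--Martin theorem gives $\kappa_\nu=\sigma_\nu^+$. It remains to define the sets $R_{d,\gamma}$ of Lemma \ref{martin}.

We first code subsets of $\sigma$. Let $U_\zeta\subseteq\bR^2$ be the universal $\exists^\bR\Gamma_\zeta$ set obtained from $P_\zeta$, and put $B^\zeta_y=\{\varphi_\zeta(u):u\in P_\zeta\wedge U_\zeta(y,u)\}$. By the Coding Lemma, every subset of $\kappa_\zeta$ is of the form $B^\zeta_y$. For $a<\sigma$, let $\zeta(a)$ be the least limit ordinal $\zeta$ with $a<\kappa_\zeta$. Define $A_x\subseteq\sigma$ by
\[ a\in A_x\iff\exists v,y\,\bigl(N_x(v,y)\wedge v\in\WO\wedge|v|=\zeta(a)\wedge a\in B^{\zeta(a)}_y\bigr).\]
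Every $A\subseteq\sigma$ is of the form $A_x$: use the Coding Lemma for $\bS^1_2$ to select codes of the sets $A\cap\kappa_\zeta$. If $\nu\in I$ and $a<\sigma_\nu$, then $\{x:a\in A_x\}\in\Lambda_{\zeta(a)+\omega}\subseteq\Delta_\nu$.

For $d=(\nu,\xi)\in I\times\eps$, define a relation $E^x_d$ on $\sigma_\nu$ by letting $b\,E^x_d\,a$ if the G\"odel code of $(\nu,\xi,b,a)$ belongs to $A_x$. This code is less than $\sigma_\nu$. Let $M_{a,\gamma}$ be the set of $x$ such that $a$ is in the wellfounded part of $E^x_d$ and has rank at most $\gamma$. Then
\[M_{a,\gamma}=\bigcap_{b<\sigma_\nu}\Bigl(\{x:\neg\, b\,E^x_d\,a\}\cup\bigcup_{\gamma'<\gamma}M_{b,\gamma'}\Bigr).\]
By induction and Martin's closure theorem, $M_{a,\gamma}\in\Delta_\nu$ for $\gamma<\kappa_\nu$. Put $R_{d,\gamma}=M_{0,\gamma}\setminus\bigcup_{\gamma'<\gamma}M_{0,\gamma'}$. Then (a) holds.

For (b), let $F$ be given. Corollary \ref{inject} provides injections of the ordinals $\sup_{\xi<\eps}(F(\nu,\xi)+1)$ into $\sigma_\nu$. From these we define, for all $d=(\nu,\xi)$ at once, a wellordering of a subset of $\sigma_\nu$ that has order type $F(d)+1$ and last element $0$. A single set $A_x$ codes all of these wellorderings, and then $x\in\bigcap_dR_{d,F(d)}$.

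For (c), let $X\subseteq R_d$ be in $\check\Gamma_\nu$. If $u\in P_\nu$ and $\varphi_\nu(u)<\sigma_\nu$, let $t_u\in\sigma_\nu^{<\omega}$ be the sequence coded by $\varphi_\nu(u)$. Put $(x',u')\prec(x,u)$ if $x'=x\in X$, and $t_{u'}$ is an $E^x_d$-descending sequence that begins with $0$ and properly extends $t_u$. Apart from the requirement $x\in X$, this is a union of $\sigma_\nu$ many sets in $\Delta_\nu$. So $\prec$ belongs to $\check\Gamma_\nu$. It is wellfounded, and its rank is at least $\gamma$ whenever $X$ meets $R_{d,\gamma}$. By the Kunen--Martin theorem, its rank is less than $\sigma_\nu^+$.
\end{proof}

\section{The proofs of Theorems \ref{main}, \ref{exact} and \ref{first}}

\subsection{An outline of the argument}

Consider the simplest case. Take an $\omega_1$-sequence $(\kappa_s)$ from Section \ref{polarized}, and let $\kappa=[\kappa_s]_\mu$. The polarized partition property implies that every club in $\kappa$ contains an internal club. Consequently, the ordinals $\eta<\kappa$ with $\cf_\mu(\eta)=\rho$ form a stationary set for each small $\mu$-regular $\rho$. Now $j_\mu(\omega_1)$ and $j_\mu(\omega_2)$ are distinct $\mu$-regular ordinals, and both have cofinality $\omega_2$. This gives two disjoint stationary subsets of $\kappa\cap\cof(\omega_2)$.

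In Section \ref{clubs} we carry out the first half of this argument for an arbitrary measure, and show that these stationary sets are atoms. In Section \ref{many} we find, for any regular $\lambda$ as in Theorem \ref{main}, measures $Y$ with many $Y$-regular ordinals of cofinality $\lambda$.

For the exact count we must exclude further $\mu^m$-regular ordinals of cofinality $\omega_2$. We do this in Section \ref{count} by a boundedness argument, which requires no analysis of the cardinals between the $\kappa_s$. In Section \ref{nonreflect} we show that one of the two atoms above fails to reflect.

\subsection{Clubs in an ultraproduct}\label{clubs}

Throughout this subsection, suppose that $(\kappa_s:s\in I)$ satisfies $(\kappa_s)\to(\kappa_s)^\eps$ and that $Z$ is a measure on $I$. Put $j=j_Z$ and $\kappa=[\kappa_s]$, so that $\kappa>j(\eps)$. An \emph{internal club} is a set $[E_s]$ with each $E_s$ club in $\kappa_s$. By Review \ref{ultra}, internal clubs are closed and unbounded in $\kappa$. The intersection of two of them is another. For $Z$-regular $\rho<j(\eps)$, let
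\[S_\rho=\{\eta<\kappa:\eta\text{ is a limit ordinal and }\cf_Z(\eta)=\rho\}.\]
These sets are pairwise disjoint, and $S_\rho\subseteq\cof(\cf(\rho))$ by Lemma \ref{basic}.

\begin{theorem}\label{atoms}
The ordinal $\kappa$ is a regular cardinal, and every club in $\kappa$ contains an internal club. For each $Z$-regular $\rho<j(\eps)$, the set $S_\rho$ is stationary, and the club filter restricted to $S_\rho$ is a normal measure.
\end{theorem}

In the next two lemmas, $\rho=[\rho_s]$ is $Z$-regular and each $\rho_s$ is a limit ordinal less than $\eps$.

\begin{lemma}\label{large}
If $E=[E_s]$ is an internal club, then $S_\rho\cap E$ has order type $\kappa$.
\end{lemma}
\begin{proof}
Given $f\in\prod_s\kappa_s$, let $f^*(s)$ be the supremum of the first $\rho_s\cdot(f(s)+1)$ elements of $E_s$. Then $f^*(s)\in E_s$. The last $\rho_s$ of these elements are cofinal in $f^*(s)$, so $[f^*]$ has an internal cofinal subset of order type $\rho$. By Lemma \ref{basic}, $[f^*]\in S_\rho$. The map $[f]\mapsto[f^*]$ is strictly increasing.
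\end{proof}

\begin{lemma}\label{pairs}
For every $A\subseteq[\kappa]^2$ there is an internal club $E$ such that $[S_\rho\cap E]^2$ is contained in $A$ or disjoint from $A$.
\end{lemma}
\begin{proof}
Let $X$ be the set of sequences $(h_s)$ such that
\[\bigl\{\,[\sup h_s[\rho_s]]_Z,\ [\sup h_s[\rho_s\cdot2]]_Z\,\bigr\}\in A.\]
Let $(H_s)$ be homogeneous for $X$. Let $E_s$ be the set of limit points of $H_s$ below $\kappa_s$, and put $E=[E_s]$. It is enough to show that every pair $[f_0]<[f_1]$ from $S_\rho\cap E$ arises as in the display from strictly increasing functions $h_s:\eps\to H_s$.

For $i=0,1$, choose an internal cofinal subset $[a^i_s]$ of $[f_i]$ of order type $\rho$. Put
\begin{align*}
b^0_s&=\{\min(H_s\setminus(\alpha+1)):\alpha\in a^0_s\},\\
b^1_s&=\{\min(H_s\setminus(\alpha+1)):\alpha\in a^1_s\setminus f_0(s)\}.
\end{align*}
For almost every $s$, the ordinal $f_i(s)$ is a limit point of $H_s$. So $[b^i_s]$ is a cofinal subset of $[f_i]$ of order type at most $\rho$. As $\cf_Z([f_i])=\rho$, the order type is exactly $\rho$. Thus for almost every $s$, each $b^i_s$ has order type $\rho_s$ and supremum $f_i(s)$, and $b^0_s$ lies below $b^1_s$. For these $s$, let $h_s$ enumerate $b^0_s\cup b^1_s$ and then continue with the following elements of $H_s$. For the other $s$, let $h_s$ enumerate the first $\eps$ elements of $H_s$.
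\end{proof}

\begin{proof}[Proof of Theorem \ref{atoms}]
Suppose that $\theta=\cf(\kappa)<\kappa$, and fix a nondecreasing unbounded function $F:\kappa\to\theta$. By Lemmas \ref{large} and \ref{pairs} with $\rho=\omega$, there is a subset of $\kappa$ of order type $\kappa$ on which $F$ is constant or strictly increasing. Both alternatives are impossible. So $\kappa$ is regular.

Let $C$ be club in $\kappa$. Color a pair $\eta_0<\eta_1$ according to whether $C\cap(\eta_0,\eta_1)$ is empty, and let $E=[E_s]$ be given by Lemma \ref{pairs} with $\rho=\omega$. Since $S_\omega\cap E$ is unbounded, a point of $C$ lies between any two of its elements. So its limit points below $\kappa$ belong to $C$. Now suppose that each $f(s)<\kappa_s$ is a limit of limit points of $E_s$. If $[g]<[f]$, then the suprema of the first $\omega$ elements of $E_s$ above $g(s)$ represent an element of $S_\omega\cap E$ strictly between $[g]$ and $[f]$. Hence $[f]\in C$, and $C$ contains an internal club.

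Fix a $Z$-regular $\rho<j(\eps)$. By Lemma \ref{large} and the previous paragraph, $S_\rho$ is stationary. Given $B\subseteq\kappa$, color a pair according to whether its smaller element is in $B$. Lemma \ref{pairs} then shows that $S_\rho$ is an atom.

Finally, let $F$ be regressive on $S_\rho$. Two applications of Lemma \ref{pairs} give an internal club $E$ such that $F$ is constant, strictly increasing or strictly decreasing on $T=S_\rho\cap E$. It cannot be decreasing. If it were increasing, then by stationarity some $\eta\in T$ would be closed under the partial function $(F\restriction T)^{-1}$, which contradicts $F(\eta)<\eta$. So $F$ is constant on $T$. An ultrafilter that contains the final segments of $\kappa$, and makes every regressive function constant on a large set, is $\kappa$-complete and closed under diagonal intersections.
\end{proof}

\subsection{Many internal cofinalities}\label{many}

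\begin{lemma}\label{moved}
Let $\lambda$ be as in Theorem \ref{main}. There are $\delta<\lambda$ and a measure $Z$ on a set of size less than $\lambda$ such that $j_Z(\delta)\geq\lambda$.
\end{lemma}
\begin{proof}
Suppose first that there is a Suslin cardinal above $\lambda$. As $\lambda$ is not a Suslin cardinal, there is a largest Suslin cardinal $\theta<\lambda$, and $S(\lambda)=S(\theta)$. If the lemma fails, then $j_Z(\lambda)=\sup j_Z[\lambda]=\lambda$ for every measure $Z$ on $\theta^{<\omega}$. Since $\theta^+\leq\lambda$, clause 2 of Review \ref{suslin} shows that the complement of each $\theta$-Suslin set is $\lambda$-Suslin. So $S(\theta)$ is selfdual, a contradiction.

In the remaining case, $V=L(\bR)$ and $\delta=\bd^2_1<\lambda$. Here the lemma follows from a much stronger theorem of Woodin (see \cite[Section 2]{GS}), but it has a short direct proof. Let $\leq^*$ be a prewellordering of $\bR$ of length $\lambda$. It is defined over some level of $L(\bR)$ by a formula $\chi$ from a real $x$ and finitely many ordinals. Let $K$ be the set of pairs $i=(\alpha,\vec\xi\,)\in\delta\times\delta^{<\omega}$ such that $\chi$ defines a prewellordering $\leq_i$ of $\bR$ over $L_\alpha(\bR)$ from $x$ and $\vec\xi$. For countable $a\subseteq\bR$, let $K_a$ be the set of $i\in K$ such that $\leq_i$ agrees with $\leq^*$ on $a$.

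A real codes $a$ together with the restriction of $\leq^*$ to $a$, so $K_a\neq\emptyset$ by $\Sigma_1$ reflection. The sets $K_a$ generate a countably complete filter, which extends to a measure $Z$ on $K$. Let $r_u(i)<\delta$ be the rank of $u$ in $\leq_i$. If $u<^*v$, then $[r_u]_Z<[r_v]_Z$. Hence $j_Z(\delta)\geq\lambda$.
\end{proof}

\begin{lemma}\label{multiply}
Let $\lambda$ be an uncountable regular cardinal that satisfies the conclusion of Lemma \ref{moved}. For every $m<\omega$ there is a measure $Y$ on a set of size less than $\lambda$ such that at least $m+1$ ordinals $\rho\leq j_Y(\lambda)$ are $Y$-regular and have cofinality $\lambda$.
\end{lemma}
\begin{proof}
Choose $\delta$ and $Z$ as in Lemma \ref{moved}, with $\delta$ as small as possible. Then $\delta$ is a limit ordinal. We use induction on $m$. For $m=0$, take $Y$ principal and $\rho=\lambda$.

Suppose that $Y$ works for $m$. Let $Y'=Z\times Y$, so that $A\in Y'$ if and only if $\{t:(s,t)\in A\}\in Y$ for $Z$-almost every $s$. Define a strictly increasing map $e$ on the ordinals by
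\[e([r]_Y)=[(s,t)\mapsto r(t)]_{Y'}.\]
Note that $e(j_Y(\lambda))=j_{Y'}(\lambda)$. We establish three properties of $e$.

\medskip\noindent(1) \emph{If $\rho=[r]_Y$ is $Y$-regular, then $e(\rho)$ is $Y'$-regular.}

Otherwise there is a family $(a_{s,t})$ such that, for $Y'$-almost every $(s,t)$, the set $a_{s,t}$ is cofinal in $r(t)$ and has order type less than $r(t)$. Fix one $s$ for which this holds for $Y$-almost every $t$. The resulting internal set shows that $\rho$ is not $Y$-regular.

\medskip\noindent(2) \emph{If $\cf(\rho)=\lambda$, then $\cf(e(\rho))=\lambda$.}

If $[F]_{Y'}<e(\rho)$, then $[F(s,\cdot)]_Y<\rho$ for $Z$-almost every $s$. There are fewer than $\lambda$ such ordinals, so they all lie below some $\beta<\rho$. Then $[F]_{Y'}<e(\beta)$. Thus $e[\rho]$ is cofinal in $e(\rho)$.

\medskip\noindent(3) $e(\lambda)>\lambda$.

The minimality of $\delta$ gives $j_Y[\delta]\subseteq\lambda$. By regularity, $\beta=\sup j_Y[\delta]<\lambda$. If $g$ takes values in $\delta$, then $j_Y(g(s))<\beta$ for every $s$. Therefore $[g]_Z\mapsto[(s,t)\mapsto g(s)]_{Y'}$ is a strictly increasing map from $j_Z(\delta)$ into $e(\beta)$. So $\lambda\leq j_Z(\delta)\leq e(\beta)<e(\lambda)$.

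\medskip
Let $\rho_0<\dots<\rho_m$ be the ordinals given for $Y$. Each is at least $\lambda$. By (1)--(3), the ordinals $\lambda<e(\rho_0)<\dots<e(\rho_m)$ show that $Y'$ works for $m+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{moved} and \ref{multiply}, there is a measure $Y$ on an ordinal $\gamma<\lambda$ with $n$ distinct $Y$-regular ordinals $\rho\leq j_Y(\lambda)$ of cofinality $\lambda$. Let $\eps$ be any cardinal in $(\lambda,\Theta)$. Take $(\kappa_s:s<\gamma)$ from Proposition \ref{high}, and put $\kappa=[\kappa_s]_Y$. Then $\eps<\kappa<\Theta$. By Theorem \ref{atoms}, $\kappa$ is regular, and each of the $n$ disjoint sets $S_\rho\subseteq\cof(\lambda)$ belongs to a normal measure on $\kappa$.
\end{proof}

\subsection{Counting the measures at cofinality $\omega_2$}\label{count}

In the next two lemmas, $Z$ is a measure on $\omega_1$, $\beta<\Theta$, and $f:\omega_1\to\beta$ takes limit ordinals as values.

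\begin{lemma}\label{constant}
Suppose that $\cf(f(s))=\theta$ for almost every $s$. If $\theta=\omega$, then $\cf_Z([f])<j_Z(\omega_1)$. If $\theta>\omega$, then $\cf_Z([f])=j_Z(\theta)$.
\end{lemma}
\begin{proof}
We may assume that $\cf(f(s))=\theta$ for all $s$. Apply Lemma \ref{cover} to the sets of cofinal maps from $\theta$ to $f(s)$. If $\theta=\omega$, then $\bigcup_p\mathrm{ran}(c_{s,p})$ is a countable cofinal subset of $f(s)$, which gives the first claim. If $\theta>\omega$, put
\[d_s(\xi)=\sup\{c_{s,p}(\xi'):\xi'\leq\xi\text{ and }p\in(\omega+s)^{<\omega}\}.\]
This is a supremum of fewer than $\theta$ ordinals below $f(s)$. So $d_s$ is a nondecreasing cofinal map from $\theta$ to $f(s)$, and its range has order type $\theta$. Now apply Lemma \ref{basic}.
\end{proof}

\begin{lemma}\label{bounded}
Let $k\geq1$. If $\cf(f(s))\geq\bd^1_{2k+1}$ for almost every $s$, then $\cf([f])\geq\bd^1_{2k+1}$.
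\end{lemma}
\begin{proof}
We may assume that the hypothesis holds for all $s$. Call a map from a set of reals onto $f(s)$ \emph{$s$-good} if it is bounded below $f(s)$ on every $\bS^1_{2k+1}$ subset of its domain.

We first select $s$-good maps generically. Let $B$ be a prewellordering of $\bR$ of length $\beta$. The model $L(B,\bR)$ satisfies $\base$, and it contains all subsets of $\beta$ by the Coding Lemma. By Steel's theorem (clause 4 of Review \ref{classes}), it contains an $s$-good map for every $s$. Each such map is ordinal definable in $L(B,\bR)$ from $B$ and a real. Apply Lemma \ref{choice} to the sets of reals that can serve as this parameter, and for each selected real take the least $s$-good map so definable. We obtain $s$-good maps
\[\psi_{s,w}:A_{s,w}\to f(s)\qquad(s<\omega_1,\ w\in W_s).\]

An \emph{$s$-name} for $\gamma<f(s)$ is a continuous function $x:G\to\bR$, where $G\subseteq W_s$ is a comeager $G_\delta$ set, such that $x(w)\in A_{s,w}$ and $\psi_{s,w}(x(w))=\gamma$ for all $w\in G$. By comeager uniformization, every $\gamma<f(s)$ has an $s$-name. We code an $s$-name by a pair $(v,q)$ of reals. Here $v\in\WO$ has order type $\omega+s$, and so identifies $(\omega+s)^\omega$ with $\bR$, while $q$ codes $G$ and $x$ under this identification. For fixed $s$ and $w$, the statement that $|v|=\omega+s$, $w\in G$ and $x(w)=r$ is $\bS^1_1$ in $(v,q,r)$.

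Say that $y$ \emph{codes} $g\in\prod_sf(s)$ if every pair in $N_y$ codes an $s$-name for $g(s)$, for some $s$, and every $s<\omega_1$ occurs in this way. By the Coding Lemma, every such $g$ has a code.

Now let $\theta<\bd^1_{2k+1}$, and let $(\eta_\zeta:\zeta<\theta)$ be ordinals below $[f]$. We must bound them below $[f]$. Apply the Coding Lemma to a $\bD^1_{2k+1}$ prewellordering of length $\theta$. It gives a $\bS^1_{2k+1}$ set $D$ of codes that contains, for every $\zeta$, a code of some function representing $\eta_\zeta$. For $s<\omega_1$ and $w\in W_s$, let $X_{s,w}$ be the set of all values $x(w)$, where $x$ is an $s$-name that is defined at $w$ and is coded by a pair in $\bigcup_{y\in D}N_y$. Then $X_{s,w}$ is a $\bS^1_{2k+1}$ subset of $A_{s,w}$, so
\[b_s(w)=\sup\psi_{s,w}[X_{s,w}]<f(s).\]
Wellordered unions of meager sets are meager. Hence there is a least ordinal $b(s)$ such that $b_s(w)=b(s)$ for nonmeager many $w$.

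Suppose that $y\in D$ codes $g$, and fix $s$. Some pair in $N_y$ codes an $s$-name for $g(s)$. Its domain is comeager, and so contains some $w$ with $b_s(w)=b(s)$. It follows that $g(s)\leq b(s)$. Therefore $\eta_\zeta\leq[b]<[f]$ for every $\zeta$.
\end{proof}

The next lemma restates the well-known classification of uniform cofinalities on $\omega_1$ (see \cite[Section 4]{Jackson}).

\begin{lemma}\label{small}
The $\mu^m$-regular ordinals below $\omega_{m+1}$ are $\omega,\omega_1,\dots,\omega_m$.
\end{lemma}
\begin{proof}
Write $s=(\alpha_1,\dots,\alpha_m)$, and let $1\leq i\leq m$. Any family of sets $a_s\subseteq\alpha_i$ belongs to $L[x]$ for some real $x$, and $\alpha_i$ is regular in $L[x]$ for almost every $s$. So $\omega_i$ is $\mu^m$-regular.

Suppose that $[g]$ is a limit ordinal with $\omega_i<[g]<\omega_{i+1}$. We may assume that $g$ takes countable values, so $g\in L[x]$ for some real $x$. For almost every $s$ we have $\alpha_i<g(s)<\alpha_{i+1}$, where $\alpha_{m+1}=\omega_1$. By remarkability of the Silver indiscernibles, $g(s)$ is almost always below the first $x$-indiscernible after $\alpha_i$. Hence $g(s)$ has cardinality at most $\alpha_i$ in $L[x^\#]$. Take the $L[x^\#]$-least cofinal subset of $g(s)$ of order type at most $\alpha_i$. These sets witness that $\cf_{\mu^m}([g])\leq\omega_i$. Finally, countable sets of ordinals are internal, so $\omega$ is the only countable $\mu^m$-regular ordinal.
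\end{proof}

\begin{lemma}\label{closure}
Let $\beta<\Theta$, and let $Z$ be a measure on an ordinal $\gamma\leq\beta$. Every subset of $j_Z(\beta)$ of size at most $\omega_1$ is internal.
\end{lemma}
\begin{proof}
We may assume that the set is nonempty, say $\{\eta_\nu:\nu<\omega_1\}$. Apply Lemma \ref{cover} to the sets of functions from $\gamma$ to $\beta$ that represent $\eta_\nu$. By countable completeness, some $c_{\nu,p}$ agrees almost everywhere with a representative of $\eta_\nu$. Let $g_\nu$ be $c_{\nu,p}$ for the least such $p$, extended by $0$ to a total function.

Let $h$ represent $\omega_1$, with $h(s)\leq\omega_1$ for all $s$, and put $a_s=\{g_\nu(s):\nu<h(s)\}$. A function below $h$ represents a countable ordinal, and so is constant almost everywhere. It follows that $[a_s]=\{\eta_\nu:\nu<\omega_1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Put $m=n-1$, and let $Z$ be a copy of $\mu^m$ on $\omega_1$. Let $\eps$ be any cardinal in $(\omega_2,\Theta)$. Let $(\kappa_s)$ be any sequence that is indexed by a set in $Z$, is bounded below $\Theta$, and satisfies $(\kappa_s)\to(\kappa_s)^\eps$. Proposition \ref{high} supplies one. Then $\kappa=[\kappa_s]_Z$ is regular, and $\eps<\kappa<\Theta$. We show that $\kappa$ satisfies both clauses.

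Let $\eta=[f]<\kappa$ be a limit ordinal. The infinite regular cardinals below $\bd^1_3$ are $\omega$, $\omega_1$ and $\omega_2$. So either $\cf(f(s))\geq\bd^1_3$ almost everywhere, or $\cf(f(s))$ is almost everywhere equal to one of these three. In the first case $\cf(\eta)>\omega_2$, by Lemma \ref{bounded}. In the second case, Lemmas \ref{constant} and \ref{small} show that $\cf_Z(\eta)$ is one of $\omega,\omega_1,\dots,\omega_{m+1},j(\omega_2)$. All of these are $Z$-regular, and all but the first two have cofinality $\omega_2$. Hence
\[\kappa\cap\cof(\omega_2)=S_{\omega_2}\cup\dots\cup S_{\omega_{m+1}}\cup S_{j(\omega_2)}.\]
By Theorem \ref{atoms}, this is a partition into $n$ atoms, on each of which the club filter is a normal measure. Since every normal measure extends the club filter, clause 1 follows.

Let $\alpha<\omega_2$ and $A\subseteq[\kappa]^\alpha$. Write $\alpha=[\alpha_s]$ with $\alpha_s<\eps$. Let $X$ be the set of $(h_s)$ such that the internal set determined by the images $h_s[\alpha_s]$ belongs to $A$, and let $(H_s)$ be homogeneous for $X$. The set $H=[H_s]$ has order type $\kappa$. By Lemma \ref{closure}, each element of $[H]^\alpha$ is of the form $[a_s]$, and we may take every $a_s$ to be a subset of $H_s$ of order type $\alpha_s$. The enumeration of $a_s$ extends canonically to a strictly increasing $h_s:\eps\to H_s$. So $H$ is homogeneous for $A$.

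Finally, color $a\in[\kappa]^{\omega_2}$ according to whether $\sup a\in S_{\omega_2}$. An unbounded subset of $\kappa$ has limit points in both $S_{\omega_2}$ and $S_{j(\omega_2)}$, so it is not homogeneous.
\end{proof}

\subsection{A nonreflecting stationary set}\label{nonreflect}

In this subsection the measure is $\mu$, and $j=j_\mu$.

\begin{lemma}\label{successor}
$[\sigma_\nu^+]_\mu=\sigma^+$.
\end{lemma}
\begin{proof}
Fix a countable limit ordinal $\zeta$ and a prewellordering of length $\sigma_\zeta$ in $\Lambda_{\zeta+\omega}$. The Coding Lemma provides real codes for the functions from $\omega_1$ to $\sigma_\zeta$. The set of codes, and the comparison of two coded functions modulo $\mu$, are projective in this prewellordering. So $j(\sigma_\zeta)<\sigma$. The sequence $(\sigma_\nu)$ is continuous, and so normality gives $[\sigma_\nu]=\sup_\zeta j(\sigma_\zeta)=\sigma$.

By Corollary \ref{inject}, every ordinal below $[\sigma_\nu^+]$ injects into $[\sigma_\nu]$. Thus $\sigma<[\sigma_\nu^+]\leq\sigma^+$. By Proposition \ref{low} and Theorem \ref{atoms}, $[\sigma_\nu^+]$ is a cardinal.
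\end{proof}

Let $S$ be the set of limit ordinals $\eta<\sigma^+$ with $\cf_\mu(\eta)=\omega_2$. Apply Proposition \ref{low} with $\eps>\omega_2$. By Theorem \ref{atoms}, $S$ is a stationary subset of $\sigma^+\cap\cof(\omega_2)$.

\begin{lemma}\label{avoid}
Suppose that $\beta=[f]<\sigma^+$ has uncountable cofinality, and that $\cf(f(\nu))$ is constant almost everywhere. Then $S$ does not reflect at $\beta$.
\end{lemma}
\begin{proof}
Let $\theta$ be the constant value. If $\theta\leq\omega_2$, then $\cf(\beta)\leq\omega_2$ by Lemma \ref{constant}. In that case some club in $\beta$ is disjoint from $\cof(\omega_2)$.

Suppose that $\theta>\omega_2$. By Lemma \ref{constant}, $\beta$ has an internal cofinal subset $A$ of order type $j(\theta)=\sup j[\theta]$. For limit $\xi<\theta$, let $k(\xi)$ be the supremum of the first $\sup j[\xi]$ elements of $A$. The range of $k$ is club in $\beta$, and $\cf(k(\xi))=\cf(\xi)$. If $\cf(\xi)=\omega_2$, then $\sup j[\xi]=j(\xi)$, and so Lemmas \ref{basic} and \ref{constant} give
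\[\cf_\mu(k(\xi))=\cf_\mu(j(\xi))=j(\omega_2)>\omega_2.\]
Thus the range of $k$ is disjoint from $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
For clause 1, apply the proof of Theorem \ref{exact} with $m=1$ to the sequence of Proposition \ref{low}, and use Lemma \ref{successor}.

For clause 2, let $\beta\leq\sigma^+$ be the least ordinal of uncountable cofinality in which $S\cap\beta$ is stationary. Put $\kappa=\cf(\beta)$, and fix a continuous, strictly increasing, cofinal map $c:\kappa\to\beta$. Then
\[\{\xi<\kappa:\xi\text{ is a limit ordinal and }c(\xi)\in S\}\]
is a stationary subset of $\kappa\cap\cof(\omega_2)$. By the minimality of $\beta$, it reflects nowhere below $\kappa$.

It remains to see that $\kappa>\aleph_{\epsilon_0}$. This is clear if $\beta=\sigma^+$. Otherwise write $\beta=[f]$ with $f(\nu)<\sigma_\nu^+$. By Lemma \ref{avoid}, $\cf(f(\nu))$ is not constant on any set in $\mu$. There are only countably many cardinals up to $\aleph_{\epsilon_0}$, so $\cf(f(\nu))>\aleph_{\epsilon_0}$ almost everywhere. Lemma \ref{bounded} now gives $\kappa\geq\bd^1_{2k+1}$ for all $k$. As $\kappa$ is regular, $\kappa>\aleph_{\epsilon_0}$.

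For clause 3, assume that $\sigma=\aleph_{\omega_1}$, and let $[f]<\sigma^+$ be a limit ordinal. Almost every $\sigma_\nu$ is singular, so $\cf(f(\nu))<\sigma_\nu$ almost everywhere. By normality, these cofinalities are almost always below a single $\sigma_\zeta$. There are only countably many cardinals below $\sigma_\zeta$, so $\cf(f(\nu))$ is constant almost everywhere. By Lemma \ref{avoid}, $S$ reflects nowhere below $\sigma^+$.

Moreover, Lemma \ref{constant} shows that $\cf_\mu([f])$ is $\omega$, $\omega_1$, or $j(\theta)$ for an uncountable regular $\theta<\sigma$. We have $j(\omega_1)=\omega_2$, and $\cf(j(\theta))=\theta$ for regular $\theta\geq\omega_2$. Hence, for regular $\lambda<\sigma$, the set $\sigma^+\cap\cof(\lambda)$ equals $S_\lambda$ if $\lambda\in\{\omega,\omega_1\}$, and equals $S_{j(\lambda)}$ if $\lambda>\omega_2$. Apply Proposition \ref{low} with $\eps>\lambda$. By Theorem \ref{atoms}, the $\lambda$-club filter is a normal measure in each of these cases.
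\end{proof}

\end{document}
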